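\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\patch}{patch}
\DeclareMathOperator{\gen}{gen}
\newcommand{\M}{\mathfrak M}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title{Perfect representations of integrally closed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation of a subring $A$ of a field $F$ is a set of valuation rings of $F$ whose intersection is $A$. Olberding proved that if $A$ is local, completely integrally closed and not a valuation ring of $F$, then the patch closure of any representation whose maximal ideals have nonzero intersection contains a perfect representation. We characterize the rings that have a perfect representation, assuming only that they are integrally closed in $F$. For a local ring that is not a valuation ring of $F$, a perfect representation exists if and only if the space of all dominating valuation rings is perfect, if and only if no valuation ring belongs to every representation. We also find the exact conditions that can replace ``completely integrally closed'' and, for rings with quotient field $F$, ``local'' in Olberding's theorem. In the setting of that theorem we show that any set of fewer than $|k|^{\aleph_0}$ limit points can be discarded, where $k$ is the residue field, and that this bound is sharp for every $k$. As an application we describe the isolated points of the Zariski-Riemann space of an arbitrary domain.
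\end{abstract}

\maketitle

\section{Introduction}

An integrally closed subring of a field $F$ can usually be written in many ways as an intersection of valuation rings, and the topology of the sets that occur carries information about the ring. For a subset $X$ of the space $\Zar(F)$ of valuation rings of $F$, write $A(X)=\bigcap_{V\in X}V$ and $J(X)=\bigcap_{V\in X}\M_V$, and call $X$ a {\it representation} of $A(X)$. Olberding \cite[Theorem 3.5]{O} proved that if $J(X)\neq0$ and $A(X)$ is local, completely integrally closed and not a valuation ring of $F$, then the set $\lim(X)$ of patch limit points of $X$ contains a closed perfect representation of $A(X)$. This theorem raises two questions. Which rings have a perfect representation? And when can one be found among the limit points of a given representation?

We answer the first question in full. Call a valuation ring a {\it pole} of $t\in F$ if it does not contain $t$. In Theorem~\ref{main} we show that a proper subring $A$ that is integrally closed in $F$ has no perfect representation if and only if, for some $t\notin A$, the poles of $t$ that contain $A$ form a scattered chain. The theorem also shows that this can happen in just two ways, each located at a single maximal ideal $M$: either $A_M$ is a valuation ring, or $tM\subseteq M$ and the only pole of $t$ comes from the point at infinity of a curve over $A/M$. If $A$ has finite Krull dimension, or is completely integrally closed, or is local and not a valuation ring of $F$, it follows that $A$ has a perfect representation exactly when no valuation ring lies in every representation (Corollary~\ref{indispensable}). In the local case the space of {\it all} dominating valuation rings is then perfect, and it is a Cantor set if $F$ is countable (Corollary~\ref{local}).

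The second question asks whether the perfect kernel $X^\infty$ of the closure of $X$ still represents $A(X)$. In Section 3 we treat local rings without assuming complete integral closure. Theorem~\ref{kernel} shows that $J(X)$ is an ideal of $A(X^\infty)$ whenever $X^\infty$ is nonempty, and is the maximal ideal of a valuation ring otherwise. Olberding's theorem is an immediate consequence. Theorem~\ref{exact} identifies the local rings for which his conclusion holds for all $X$ with $J(X)\ne0$, and those for which it holds for all dominating $X$. Theorem~\ref{count} improves \cite[Corollary 3.7]{O}, by which countably many points may be removed from $\lim(X)$: any number less than $|k|^{\aleph_0}$ may be removed, where $k$ is the residue field, and no larger bound is valid for any $k$. In Section 5 we keep complete integral closure, assume that the quotient field is $F$, and drop the other hypotheses. Theorems~\ref{cic} and~\ref{cicJ} give necessary and sufficient conditions in that case. For a prescribed representation of a ring that is neither local nor completely integrally closed we have only the topological criterion of Lemma~\ref{basic}.

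The closest later work is that of Spirito \cite{S} on isolated points in the space of valuation rings containing a domain. He shows that such a point is the integral closure of a localization of a finitely generated algebra, and he decides isolation for $F$ itself, for overrings of rank one and for overrings of Noetherian domains. Corollary~\ref{isolated} covers all ranks and all domains. Heinzer, Loper, Olberding and Toeniskoetter relate local intersections to Zariski connectedness in \cite{H1}. In \cite{H2} they prove that an integrally closed local overring of a two-dimensional regular local ring has only one closed dominating representation, which yields part of Corollary~\ref{local} for those rings. The real-valued function in Lemma~\ref{interval} is of the kind they use to study interval rings in \cite{H3}. Our main tool for the first question, Lemma~\ref{ZF}, adapts the cohomological argument behind the Zariski--Fujita theorem on base loci \cite[Theorem 6.2]{Z}, \cite[Theorem 1.10]{F}. The use of minimal closed representations comes from \cite{OG,O}.

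\medskip

{\it Notation and terminology.} Topological terms refer to the patch topology. A space is {\it perfect} if it has no isolated points, and {\it scattered} if each nonempty subspace has an isolated point. A compact Hausdorff space that maps continuously onto $[0,1]$ or onto the Cantor set is not scattered, since a minimal closed subset that still maps onto the target is perfect. We count $F$ as a member of $\Zar(F)$ and set $A(\emptyset)=F$. Valuations of $U,V,W$ are written $u,v,w$. A member $V$ of a representation $Y$ is {\it irredundant} if $A(Y\setminus\{V\})\neq A(Y)$; that is, if $V$ is the only pole in $Y$ of some element of $F$.

\section{Poles and perfect kernels}

\begin{notation}
For $S\subseteq F$, let
$$\U(S)=\{V\in\Zar(F):S\subseteq V\},\qquad \Z(S)=\{V\in\Zar(F):S\subseteq\M_V\}.$$
Thus the poles of $t\neq0$ form the set $\Z(1/t)$. For a local subring $A$ of $F$ with maximal ideal $M$, let $\Val(A)=\U(A)\cap\Z(M)$ be the set of valuation rings of $F$ that dominate $A$.
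\end{notation}

The sets $\U(x)$ and $\Z(x)$, $x\in F$, are closed and open, and they generate the patch topology. This topology is compact and Hausdorff \cite{Ho}, \cite[Section 2]{O}. Replacing $X$ by its closure $\patch(X)$ changes neither $A(X)$ nor $J(X)$. If $X$ is closed, so is the set $\gen(X)$ of valuation rings that contain a member of $X$ \cite[Corollary, p.~45]{Ho}.

We use the following standard facts without comment \cite[Chapter VI]{ZS}. The overrings of a valuation ring form a chain. The members of $\Zar(F)$ contained in $W$ form the closed set $\Z(\M_W)$, and they are the preimages of the valuation rings of $W/\M_W$. In particular, each $\Z(S)$ is stable under passing to smaller valuation rings, and a nonempty closed chain has a least member. For a subring $A$ of $F$, each member of $\U(A)$ contains a member of $\U(A)$ centered on a maximal ideal of $A$. Hence the integral closure in $F$ of a local ring $A$ is the intersection of the rings in $\Val(A)$.

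\begin{notation}
For $X\subseteq\Zar(F)$, let $X^\infty$ be the union of the perfect subsets of $\patch(X)$.
\end{notation}

The set $X^\infty$ is closed and perfect, and it lies in $\lim(X)$. So $\lim(X)$ contains a perfect representation of $A(X)$ if and only if $X^\infty$ is a representation of $A(X)$.

\begin{lemma}\label{basic}
Let $X\subseteq\Zar(F)$, $A=A(X)$ and $t\in F$.
\begin{enumerate}[\rm(1)]
\item $t\in A(X^\infty)$ if and only if the poles of $t$ in $\patch(X)$ form a scattered set.
\item If $t\in A(X^\infty)\setminus A$, then some pole of $t$ is irredundant in a closed representation $Y\subseteq\patch(X)$ of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The poles of $t$ form an open set, so those in $X^\infty$ form a perfect set. Conversely, any perfect set of poles in $\patch(X)$ lies in $X^\infty$.

(2) By compactness, the intersection of a chain of closed representations of $A$ is a representation. Hence $\patch(X)$ contains a minimal closed representation $Y$. The poles of $t$ in $Y$ form a nonempty scattered open subset of $Y$, so one of them, say $V$, is isolated in $Y$. The closed set $Y\setminus\{V\}$ is then not a representation.
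\end{proof}

\begin{lemma}\label{chain}
Let $X$ be closed, let $Y\subseteq\gen(X)$, and let $t\in A(X^\infty)\setminus A(Y)$. There are nonzero $g_1,\dots,g_r\in F$ with $g_1=1/t$ such that $Y\cap\Z(g_1,\dots,g_r)$ is a nonempty chain.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the family of sets $\Z(1/t,g_2,\dots,g_r)$, with all $g_i\neq0$, that meet $Y$. It contains $\Z(1/t)$, and each of its members meets $X$. Suppose the lemma fails. Then each $C\in\mathcal C$ contains incomparable $U_1,U_2\in Y$. Take $x_1\in U_1\setminus U_2$ and $x_2\in U_2\setminus U_1$, and put $g=x_1/x_2$. Then $U_1\in\Z(g)$ and $U_2\in\Z(1/g)$, so $C\cap\Z(g)$ and $C\cap\Z(1/g)$ are disjoint members of $\mathcal C$. Repeating this splitting and using compactness, we obtain a closed subset of $X\cap\Z(1/t)$ that maps continuously onto $\{0,1\}^{\mathbb N}$. This contradicts Lemma~\ref{basic}(1).
\end{proof}

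\section{Perfect kernels of local intersections}

The results of this section rest on the fact that, over a local intersection, an element with both a zero and a pole takes every algebraic residue. The following lemma is a variant of \cite[Lemma 3.1]{O}. We write $\xi$ for an indeterminate.

\begin{lemma}\label{zeros}
Suppose $A=A(X)$ is local, and let $z\in F$ with $z,1/z\notin A$. For each monic $f\in A[\xi]$ of degree $d\geq1$ there is $V\in X$ with $f(z)\in\M_V$.
\end{lemma}

\begin{proof}
Suppose not, and let $e_i=z^i/f(z)$ for $0\leq i\leq d$. Let $V\in X$. If $z\in V$, then $f(z)$ is a unit of $V$. If $z\notin V$, then $f(z)/z^d$ is a unit of $V$. In both cases all $e_i$ lie in $V$. So the $e_i$ lie in $A$, and they generate the unit ideal. Hence some $e_i$ is a unit of $A$. If $i<d$, then $z=e_{i+1}/e_i\in A$, and if $i=d$, then $1/z=e_{d-1}/e_d\in A$. Both are excluded.
\end{proof}

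\begin{notation}
For an ideal $I$ of a subring of $F$, let $\End(I)=\{t\in F:tI\subseteq I\}$.
\end{notation}

For nonempty $X$ and $J=J(X)$ we have
\begin{equation}\label{end}
t\in\End(J)\iff \pi t^n\in A(X)\text{ for all }\pi\in J\text{ and }n\geq1.
\end{equation}
Indeed, the right side gives $(\pi t)^2=\pi(\pi t^2)\in J$ and hence $\pi t\in J$, and the other implication is clear. If $J\neq0$ and $A(X)$ is completely integrally closed, then $\End(J)=A(X)$.

\begin{lemma}\label{interval}
Let $X$ be a closed set such that $A=A(X)$ is local, and let $J=J(X)$. If $t$ lies in some member of $X$ and its poles in $X$ form a scattered set, then $t\in\End(J)$.
\end{lemma}

\begin{proof}
Suppose $t\notin\End(J)$. Positive powers of $t$ have the same poles as $t$, so by \eqref{end} we may assume that $\pi t\notin A$ for some $\pi\in J$. For a rational number $q=m/n$ with $0<m<n$, let
$$C_q=\{V\in X:\pi^mt^n\notin V\}=\{V\in X:q\,v(\pi)<-v(t)\}.$$
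These sets are closed and open in $X$, and they decrease as $q$ increases. Therefore $\rho(V)=\sup(\{0\}\cup\{q:V\in C_q\})$ defines a continuous map $X\to[0,1]$.

Fix $q=m/n$ and let $z=\pi^mt^n$. A pole of $\pi t$ in $X$ lies in $C_q$, so $z\notin A$. A member of $X$ containing $t$ has $z$ in its maximal ideal, so $1/z\notin A$. By Lemma~\ref{zeros} with $f=\xi-1$, the element $z$ is a unit in some $V\in X$. Then $-v(t)=q\,v(\pi)>0$, so $V$ is a pole of $t$ and $\rho(V)=q$. Thus $\rho$ maps the compact set of poles of $t$ in $X$ onto $[0,1]$, a contradiction.
\end{proof}

\begin{theorem}\label{kernel}
Let $X$ be a nonempty subset of $\Zar(F)$ such that $A=A(X)$ is local, and let $J=J(X)$.
\begin{enumerate}[\rm(1)]
\item If $X^\infty\neq\emptyset$, then $A\subseteq A(X^\infty)\subseteq\End(J)$.
\item If $X^\infty=\emptyset$, then $\End(J)$ is a valuation ring of $F$ with maximal ideal $J$.
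\end{enumerate}
In particular, if $\End(J)=A$ and $A$ is not a valuation ring of $F$, then $X^\infty$ is a closed perfect representation of $A$.
\end{theorem}

\begin{proof}
We may assume that $X$ is closed. By Lemmas~\ref{basic}(1) and~\ref{interval}, $A(X^\infty)\cap V\subseteq\End(J)$ for every $V\in X$. Taking $V\in X^\infty$ gives (1). If $X^\infty$ is empty, then $\End(J)$ contains every $V\in X$. It is therefore a valuation ring of $F$ whose maximal ideal lies in $J$. Since $J$ is a proper ideal of $\End(J)$, this proves (2).
\end{proof}

The last assertion contains \cite[Theorem 3.5]{O}. When all but finitely many members of $X$ dominate $A$, a hypothesis of this kind on the maximal ideal already appears in \cite[Theorem 3.11]{O}. Example~\ref{examples} shows that one can have $A\neq A(X^\infty)=\End(J)$. We next measure how much of $X^\infty$ can be discarded.

\begin{theorem}\label{count}
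Let $A=A(X)$ be a local ring with residue field $k$ that is not a valuation ring of $F$, and suppose $\End(J(X))=A$. Then every $t\in F\setminus A$ has at least $|k|^{\aleph_0}$ poles in $X^\infty$. Consequently, $X^\infty$ and $\lim(X)$ remain representations of $A$ when any set of fewer than $|k|^{\aleph_0}$ points is removed.
\end{theorem}

\begin{proof}
By Theorem~\ref{kernel}, $Y=X^\infty$ represents $A$. Let $S$ be the set of elements of $F$ whose poles in $Y$ form a nonempty proper subset of $Y$. As $Y$ has more than one member, $S\neq\emptyset$. If $t\notin A$ and $t\notin S$, then every member of $Y$ is a pole of $t$. So it is enough to treat elements of $S$.

Let $\Phi\subseteq A[\xi]$ consist of one monic lift of each monic irreducible polynomial in $k[\xi]$ other than $\xi$. Then $|\Phi|=\max(|k|,\aleph_0)$. By Nakayama's lemma, any two members of $\Phi$ generate the unit ideal of $A[\xi]$.

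Let $s\in S$. By \eqref{end}, there are $\pi\in J(X)$ and $n\geq1$ with $z=\pi s^n\notin A$. Since $z\in\M_V$ whenever $s\in V\in Y$, also $1/z\notin A$. For $f\in\Phi$ we have $f(z)\neq0$, as $z$ is not integral over $A$. The poles of $1/f(z)$ in $Y$ form the set $Y_f=Y\cap\Z(f(z))$, which is nonempty by Lemma~\ref{zeros}. If $V\in Y_f$, then $z\in V$ because $f$ is monic, and $z\notin\M_V$ because $f(0)$ is a unit of $A$. Hence $V$ is a pole of $s$, and it follows that $1/f(z)\in S$. The sets $Y_f$ are pairwise disjoint by comaximality.

Now repeat the construction with each $1/f(z)$ in place of $s$, and continue. Every sequence in $\Phi$ determines a decreasing sequence of nonempty closed sets of poles of $s$. The intersections are nonempty by compactness, and different sequences give disjoint intersections. Thus $s$ has at least $|\Phi|^{\aleph_0}=|k|^{\aleph_0}$ poles in $Y$.
\end{proof}

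\begin{example}
The bound is sharp for every field $k$. Let $A=k[x,y]_{(x,y)}$, $F=k(x,y)$ and $X=\Val(A)$. Each member of $X$ is the union of a finite or infinite sequence of local quadratic transforms of $A$ \cite[Lemma 12]{Ab}, and there are at most $\max(|k|,\aleph_0)$ choices at each step. Hence $|\lim(X)|\leq|X|\leq|k|^{\aleph_0}$.

The bound applies to the limit points and not to the representation itself. If $k$ is countable, then choosing one dominating pole for each element of $F\setminus A$ gives a countable dominating representation of $A$. The remarks on countable intersections in the introduction of \cite{O} should therefore be read as referring to closed representations.
\end{example}

The hypothesis $\End(J)=A$ in Theorem~\ref{kernel} is not necessary. To find the exact condition we need a lemma that is used again in Section 4.

\begin{lemma}\label{coarsen}
Let $M$ be a maximal ideal of a subring $A$ of $F$, let $t\in\End(M)$, and let $V\in\U(A)$ be a pole of $t$. Then $V[t]$ is centered on $M$, and the residue of $t$ in $V[t]$ is transcendental over $A/M$.
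\end{lemma}

\begin{proof}
For $m\in M$ and $n\geq0$ we have $mt^{n+1}\in V$, so $mt^n\in\M_V$. Each element of $V[t]$ lies in some $t^nV$, so $m$ is not invertible in $V[t]$. The image of $V$ in the residue field of $V[t]$ is a valuation ring that contains $A/M$ and omits the residue of $t$. That residue is therefore not algebraic over $A/M$.
\end{proof}

\begin{theorem}\label{exact}
Let $A$ be a local ring with maximal ideal $M$ that is integrally closed in $F$ and is not a valuation ring of $F$. Let $\mathcal T$ be the set of rings $T$ with $A\subsetneq T\subseteq F$ that are integrally closed in $F$.
\begin{enumerate}[\rm(1)]
\item The set $\lim(X)$ contains a perfect representation of $A$ for every representation $X$ with $J(X)\neq0$ if and only if $A$ cannot be written as $T\cap V$ with $V\in\Zar(F)$, $T\in\mathcal T$ and $(A:_AT)\neq0$.
\item The set $\lim(X)$ contains a perfect representation of $A$ for every representation $X\subseteq\Val(A)$ if and only if no minimal member of $\mathcal T$ is contained in $\End(M)$.
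\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $A=T\cap V$ with $T\in\mathcal T$ and $V\in\Zar(F)$, and let $I=(A:_AT)$. Then $I$ is an ideal of $T$ contained in $M$. Since $1+I$ consists of units, $I$ lies in every maximal ideal of $T$. Hence the closed set $\U(T)\cap\Z(I)$ represents $T$. Choose $t\in T\setminus A$. Then $t\notin V$ and $tI\subseteq V$, so $I\subseteq\M_V$. Thus $X=(\U(T)\cap\Z(I))\cup\{V\}$ is a closed representation of $A$ with $I\subseteq J(X)$, and $V$ is the only pole of $t$ in $X$. By Lemma~\ref{basic}(1), $X^\infty$ does not represent $A$. This proves ``only if'' in (1). It does so in (2) as well: if $T\subseteq\End(M)$ is minimal in $\mathcal T$, then $I=M$, and $A=T\cap V$ for any $V\in\U(A)$ not containing $T$.

Conversely, suppose $X$ represents $A$ and $X^\infty$ does not. By Lemma~\ref{basic}(2), there is a closed representation $Y\subseteq\patch(X)$ with an irredundant member $V$. Let $B=A(Y\setminus\{V\})$, so that $B\in\mathcal T$ and $A=B\cap V$. Since $Y\neq\{V\}$, Lemma~\ref{interval} gives $B\subseteq\End(J(Y))$. Therefore $J(X)\subseteq J(Y)\subseteq(A:_AB)$, which completes the proof of (1).

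For (2), assume also that $X\subseteq\Val(A)$, so that $B\subseteq\End(M)$. Choose $s\in B\setminus A$, and let $T\subseteq B$ be the integral closure of $A[s]$ in $F$. To prove that $T$ is minimal in $\mathcal T$, we show that $s$ is integral over $A[y]$ for each $y\in T\setminus A$.

Let $W=V[s]$ and $k=A/M$. Then $T\subseteq W$ and $T\cap\M_W\subseteq T\cap V=A$. By Lemma~\ref{coarsen}, $T\cap\M_W=M$, and $C=A[s,y]/M=k[\bar s,\bar y]$ is a domain that is finite over the polynomial ring $k[\bar s]$. Its quotient field $L$ is a function field in one variable over $k$. The valuation ring $V'=L\cap(V/\M_W)$ omits $\bar s$ and $\bar y$, and $C\cap V'=k$. Suppose $\bar s$ has a pole $U'\neq V'$ in $L/k$. The normalization of $C$ is finite over $C$, so its conductor $\mathfrak c$ is nonzero. By Riemann's theorem there is $h\in L\setminus k$ that has no pole other than $U'$ and vanishes on the divisor of $\mathfrak c$. Then $h\in\mathfrak c\cap V'\subseteq k$, a contradiction. So every valuation ring of $L$ containing $k[\bar y]$ contains $\bar s$. Thus $\bar s$ is integral over $k[\bar y]$, and since $M\subseteq A$, the element $s$ is integral over $A[y]$.
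\end{proof}

\section{Existence of perfect representations}

In this section $A$ is a proper subring of $F$ that is integrally closed in $F$. It need not be local or have quotient field $F$. Lemma~\ref{chain} produces chains defined by finitely many inequalities, and the main step is to define such a chain by a single element.

We use projective models \cite[Chapter VI, Section 17]{ZS}. The model defined over a subring $R$ of $F$ by nonzero $h_0,\dots,h_n\in F$ is the integral projective $R$-scheme covered by the spectra of the rings $R[h_0/h_i,\dots,h_n/h_i]$. Each member of $\U(R)$ dominates exactly one local ring of the model, its {\it center}, and every point of the model is a center. We also use two theorems of Serre \cite[III.3.5 and III.5.2]{Ha}: a coherent sheaf on a Noetherian affine scheme has no higher cohomology, and the cohomology modules of a coherent sheaf on a projective scheme over a Noetherian ring are finitely generated.

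\begin{lemma}\label{ZF}
Let $g_1,\dots,g_r$ be nonzero elements of $F$, with $r\geq1$. If $E=\U(A)\cap\Z(g_1,\dots,g_r)$ is a nonempty chain, then $E$ is the set of poles in $\U(A)$ of some $t\in F$.
\end{lemma}

\begin{proof}
Write $Z=\Z(g_1,\dots,g_r)$. Renumber so that $g_1$ has least value among the $g_i$ in the least member of $E$. Then every member of $E$ contains all $g_i/g_1$. In other words, the closed set $Z\setminus\U(g_1/g_1,\dots,g_r/g_1)$ misses $\bigcap_{a\in A}\U(a)$. By compactness there is a finitely generated, hence Noetherian, subring $R$ of $A$ such that
\begin{equation}\label{descent}
g_1/g_1,\dots,g_r/g_1\in U\quad\text{for all }U\in\U(R)\cap Z.
\end{equation}

Put $g_0=1$, and let $\mathcal M$ be the model over $R$ defined by the products $g_ig_j$ with $0\leq i\leq r$ and $1\leq j\leq r$. It is covered by the affine open sets
$$\mathcal M_{ij}=\Spec R[\,g_a/g_i,\ g_b/g_j:0\leq a\leq r,\ 1\leq b\leq r\,].$$
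On $\mathcal M_{ij}$, the fractional ideal sheaves $\mathfrak a=(g_1,\dots,g_r)\mathcal O$ and $\mathfrak b=(g_0,\dots,g_r)\mathcal O$ are generated by $g_j$ and $g_i$, respectively. Hence $\mathfrak a\mathfrak b^{-1}\subseteq\mathcal O$ is the ideal sheaf of an effective Cartier divisor $\Delta$ with local equation $g_j/g_i$. If $U\in\U(R)$ has its center in $\mathcal M_{ij}$, then $u(g_j)=\min_{b\geq1}u(g_b)$ and $u(g_i)=\min(0,u(g_j))$. So the center of $U$ lies on $\Delta$ if and only if $U\in Z$. In that case \eqref{descent} shows that the center lies in $\mathcal M_{01}$. Therefore $\Delta$ is a closed subscheme of $\mathcal M_{01}$, with equation $g_1$, and in particular $\Delta$ is affine.

Let $\mathcal L_n=\mathcal O(n\Delta)$, viewed as a sheaf of rational functions. For $n\geq1$ the quotient $\mathcal L_n/\mathcal L_{n-1}$ is a coherent sheaf on $\Delta$, so there is an exact sequence
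$$H^0(\mathcal L_n)\to H^0(\mathcal L_n/\mathcal L_{n-1})\to H^1(\mathcal L_{n-1})\to H^1(\mathcal L_n)\to0.$$
Thus the modules $H^1(\mathcal L_n)$ are successive quotients of the Noetherian $R$-module $H^1(\mathcal O)$. For some $n\geq1$ the map $H^1(\mathcal L_{n-1})\to H^1(\mathcal L_n)$ is therefore injective, and the first map in the sequence is surjective. Lift the class of $g_1^{-n}$ to $t\in H^0(\mathcal L_n)\subseteq F$. At a point $p\notin\Delta$ we have $t\in\mathcal O_p$. At a point $p\in\Delta$ we have $t\in g_1^{-n}(1+g_1\mathcal O_p)$. Hence the poles of $t$ in $\U(R)$ are exactly the members of $\U(R)\cap Z$.
\end{proof}

The next two lemmas describe the elements whose poles form a chain.

\begin{lemma}\label{structure}
Suppose the poles of $t$ in $\U(A)$ form a nonempty chain $E$. Let $V$ be its least member and $M=A\cap\M_V$. Then $M$ is a maximal ideal, and either $V=A_M$, or $E=\{V\}$ and $tM\subseteq M$.
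\end{lemma}

\begin{proof}
A valuation ring contained in a pole is a pole. So $V$ is minimal in $\U(A)$, and $M$ is maximal. Let $D=\Val(A_M)$, a closed set with $A(D)=A_M$ and $J(D)=MA_M$.

We claim that $E\cap D=\{V\}$. Suppose $U\in E\cap D$ and $U\neq V$. Choose $z\in U/\M_U$ outside $V/\M_U$. Then $z$ is transcendental over $A/M$, so some valuation ring of $U/\M_U$ contains $A/M$ and has $z$ in its maximal ideal. Its preimage is a member of $E$ that is not comparable with $V$, a contradiction.

Now assume $V\neq A_M$. Then $D\neq\{V\}$, and Lemma~\ref{interval} gives $t\in\End(MA_M)$. Each $U\in E$ contains $A_M$, hence contains $tM$, and so $M\subseteq\M_U$. Thus $E\subseteq D$ and $E=\{V\}$. It follows that $tM$ lies in every member of $\U(A)$, so $tM\subseteq A\cap MA_M=M$.
\end{proof}

Let $M$ be a maximal ideal of $A$ and $t\in\End(M)\setminus A$. Since $t$ is not integral over $A$, the ring $A[t]/M$ is a polynomial ring over $A/M$. In particular, $M$ is a prime ideal of $A[t]$.

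\begin{lemma}\label{onepole}
Let $M$ be a maximal ideal of $A$, and let $t\in\End(M)\setminus A$. Then $t$ has exactly one pole in $\U(A)$ if and only if the following holds.
\begin{itemize}
\item[$(*)$] The integral closure of $A[t]_M$ in $F$ is a valuation ring of $F$, and exactly one valuation ring of its residue field contains $A/M$ and omits the residue of $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=A/M$. Suppose $V$ is the only pole. Let $W\in\Val(A[t]_M)$, with residue field $L\supseteq k(\bar t)$. There are valuation rings of $L$ that contain $k$ and omit $\bar t$, and their preimages are poles of $t$. So there is just one, namely $V/\M_W$. Thus the $1/\bar t$-adic valuation of $k(\bar t)$ extends uniquely to $L$. This forces $L$ to be algebraic over $k(\bar t)$, and so $V/\M_W$ has rank one. Hence $W=V[t]$. As the only member of $\Val(A[t]_M)$, this ring is the integral closure of $A[t]_M$, and $(*)$ holds.

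Conversely, assume $(*)$, and let $W$ be the integral closure. Then $\Val(A[t]_M)=\{W\}$. If $V\in\U(A)$ is a pole of $t$, then $V[t]$ dominates $A[t]_M$ by Lemma~\ref{coarsen}. So $V[t]=W$, and $V$ is the preimage of the valuation ring specified in $(*)$.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent for a proper subring $A$ of $F$ that is integrally closed in $F$.
\begin{enumerate}[\rm(1)]
\item $A$ has no perfect representation.
\item For some $t\in F\setminus A$, the poles of $t$ in $\U(A)$ form a scattered chain.
\item There are $t\in F\setminus A$ and a maximal ideal $M$ of $A$ such that one of the following holds.
\begin{enumerate}[\rm(a)]
\item $A_M$ is a valuation ring of $F$, no other maximal ideal contains $I=(A:_At)$, and $\Spec(A/I)$ is scattered.
\item $tM\subseteq M$, and $t$ satisfies $(*)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
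(1) $\Rightarrow$ (2) Let $X=\U(A)$. By (1) there is $s\in A(X^\infty)\setminus A$. Lemma~\ref{chain}, with $Y=X$, gives a nonempty chain $E=\U(A)\cap\Z(1/s,g_2,\dots,g_r)$. It consists of poles of $s$, so it is scattered by Lemma~\ref{basic}(1). By Lemma~\ref{ZF}, $E$ is the set of poles in $\U(A)$ of an element $t$.

(2) $\Rightarrow$ (1) In any representation $Y$ of $A$, the poles of $t$ form a nonempty scattered open subset. Hence $Y$ has an isolated point.

(2) $\Leftrightarrow$ (3) Let $t\notin A$, let $I=(A:_At)$, and let $E$ be the set of poles of $t$ in $\U(A)$. A prime ideal $P$ contains $I$ if and only if $t\notin A_P$, if and only if $P$ is the center of a member of $E$. Suppose that $M\supseteq I$ is a maximal ideal and $A_M$ is a valuation ring of $F$. Then $E$ is a chain with least member $A_M$ if and only if $M$ is the only maximal ideal containing $I$. In that case the center map $E\to\Spec(A/I)$ is a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. So (a) says precisely that $E$ is a scattered chain with least member $A_M$. By Lemma~\ref{onepole}, (b) says precisely that $tM\subseteq M$ and $E$ has one member. By Lemma~\ref{structure}, every scattered chain $E$ is of one of these two types.
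\end{proof}

A valuation ring belongs to every representation of $A$ if and only if it is the only pole in $\U(A)$ of some element. For most rings this is the only obstruction.

\begin{corollary}\label{indispensable}
Suppose that $A$ satisfies the ascending chain condition on prime ideals, or is completely integrally closed, or is local and not a valuation ring of $F$. Then $A$ has a perfect representation if and only if no valuation ring belongs to every representation of $A$.
\end{corollary}

\begin{proof}
A single pole is a scattered chain, so the condition is necessary. Conversely, suppose $A$ has no perfect representation. Let $E$ be the chain of poles in Theorem~\ref{main}(2), with least member $V$. We look for an element whose only pole is $V$, so we may assume that $E\neq\{V\}$. By Lemma~\ref{structure}, $V=A_M$. This excludes the third hypothesis and shows that $A$ has quotient field $F$. Let $U\in E\setminus\{V\}$ and $g\in\M_V\setminus\M_U$. By Lemma~\ref{ZF}, $E\cap\Z(g)$ is the set of poles in $\U(A)$ of an element $s$, and $s\in U\setminus V$.

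Under the ascending chain condition we can take $U$ to be the least member of $E\setminus\{V\}$, and then $V$ is the only pole of $s$. If $A$ is completely integrally closed, then for each nonzero $a\in A$ some $as^n$ lies outside $A$. It lies outside $V$, because every pole of $s$ in $\U(A)$ contains $V$. Hence $1/a\in V[s]$. This gives $F=V[s]\subseteq U$, which is impossible for a pole $U$.
\end{proof}

Some hypothesis is needed here. If $A$ is a valuation ring of $F$ whose prime ideals have order type $\omega+1$, then $\U(A)$ is scattered, but $\{A\}$ and $\U(A)\setminus\{A\}$ are disjoint representations.

We turn to isolated points. The following observation is essentially contained in \cite[Section 4]{S}.

\begin{lemma}\label{minimal}
If $P$ is a prime ideal of $A$ and $V$ is isolated in $\Val(A_P)$, then $\U(A_P)\cap\Z(\M_V)=\{V\}$.
\end{lemma}

\begin{proof}
Write $\{V\}=\Val(A_P)\cap\U(x_1,\dots,x_n)\cap\Z(y_1,\dots,y_m)$. Let $k\subseteq L$ be the residue fields of $A_P$ and $V$. The preimage of any valuation ring of $L$ containing $C=k[\bar x_1,\dots,\bar x_n]$ lies in this set, so $L$ is integral over $C$. Hence $C$ is a field, and by the Nullstellensatz it is algebraic over $k$. So $L$ is algebraic over $k$, and no smaller valuation ring than $V$ contains $A_P$.
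\end{proof}

\begin{corollary}\label{local}
Suppose $A$ is local with maximal ideal $M$ and is not a valuation ring of $F$. Then each isolated point of $\Val(A)$ belongs to every representation of $A$, and the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ has a perfect representation.
\item $\Val(A)$ is perfect.
\item No $t\in\End(M)\setminus A$ satisfies $(*)$.
\end{enumerate}
In particular, $\Val(A)$ is perfect if $\End(M)=A$. If $F$ is countable, these conditions hold if and only if $\Val(A)$ is homeomorphic to the Cantor set.
\end{corollary}

\begin{proof}
Let $V$ be isolated in $\Val(A)$. Since $A\neq F$, Lemma~\ref{minimal} shows that $V\neq F$. By the same lemma and the compactness of $\Val(A)\setminus\{V\}$, there are nonzero $g_1,\dots,g_r$ with $\Val(A)\cap\Z(g_1,\dots,g_r)=\{V\}$. Every member of $E=\U(A)\cap\Z(g_1,\dots,g_r)$ contains a member of $\Val(A)$, which must be $V$. So $E$ is a chain with least member $V$. By Lemma~\ref{ZF} it is the set of poles of an element, and by Lemma~\ref{structure}, $E=\{V\}$. This proves the first assertion, and with Theorem~\ref{main} it gives (1) $\Rightarrow$ (2). The converse holds because $\Val(A)$ represents $A$, and (1) $\Leftrightarrow$ (3) is Theorem~\ref{main}. For countable $F$ the space $\Val(A)$ is nonempty, compact, zero-dimensional and metrizable, and such a space is a Cantor set exactly when it is perfect \cite[Corollary 30.4]{W}.
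\end{proof}

A domain and its integral closure in $F$ lie in the same valuation rings, so the next corollary applies to all domains. The case $V=F$ is settled in \cite[Proposition 4.1]{S}.

\begin{corollary}\label{isolated}
Let $V\in\U(A)$ with $V\neq F$, and let $P=A\cap\M_V$. Then $V$ is isolated in $\U(A)$ if and only if, for some $a\in A\setminus P$, it belongs to every representation of $A[1/a]$. In that case either $V=A_P$, or $PA[1/a]$ is a maximal ideal and $V$ is the pole of an element satisfying condition {\rm(b)} of Theorem~\ref{main} for $A[1/a]$ and this ideal.
\end{corollary}

\begin{proof}
If $V$ is the only pole of an element in the open subset $\U(A[1/a])$ of $\U(A)$, then $V$ is isolated. Conversely, let $V$ be isolated. By Lemma~\ref{minimal} and the compactness of $\U(A)\setminus\{V\}$, we have $\{V\}=\U(A[1/a])\cap\Z(g_1,\dots,g_r)$ for some $a\in A\setminus P$ and nonzero $g_i\in\M_V$. Now apply Lemmas~\ref{ZF}, \ref{structure} and~\ref{onepole} to $A[1/a]$.
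\end{proof}

\begin{example}\label{examples}
Let $k$ be algebraically closed. The following local rings are integrally closed in their quotient fields, and none is completely integrally closed.

(1) Let $B$ be the localization of $k[s_1,\dots,s_n,x]$ at the multiplicative set $1+(x)$, and let $A=k+xB$. Then $M=xB$ and $\End(M)=B$. If $n=1$, then $A[s_1]=B$, and $B_{xB}$ is a DVR with residue field $k(s_1)$. So $s_1$ satisfies $(*)$, and $A$ has no perfect representation. For $X=\Val(A)$ we have $s_1\in A(X^\infty)$, and Theorem~\ref{kernel} gives $A(X^\infty)=\End(M)$.

(2) Take $n\geq2$ in (1). For each $t\in B\setminus A$, the residue field of $B_{xB}$ is transcendental over $k(\bar t)$, so $t$ has more than one pole. Hence $\Val(A)$ is perfect. However, $k[s_1]+xB$ is a minimal member of $\mathcal T$. By Theorem~\ref{exact}(2), some closed dominating representation of $A$ contains no perfect representation.

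(3) Let $L$ be an algebraic closure of $k(s)$, and let $A=k+xL[[x]]$. If $t\in L\setminus k$ and $y+1/y=t$, then $y$ is integral over $k[t]$, but $t$ is not integral over $k[y]$. So $\End(M)=L[[x]]$ contains no minimal member of $\mathcal T$. Thus every closed dominating representation contains a perfect one, although $\End(M)\neq A$.
\end{example}

\section{Completely integrally closed intersections}

We return to a prescribed set $X$. Throughout this section $A=A(X)\neq F$ is completely integrally closed with quotient field $F$, and it need not be local. Let $\mathcal E$ be the set of rank one valuation rings that are irredundant in some representation of $A$. For a Krull domain these are the localizations at the height one primes. Irredundance in spectral representations is studied at length in \cite{OG}; we prove directly what is needed here.

\begin{lemma}\label{needed}
Each $W\in\mathcal E$ contains a member of every closed representation $Y$ of $A$.
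\end{lemma}

\begin{proof}
Write $A=W\cap C$ for a ring $C$, and choose $s\in C\setminus W$. Take $w$ to be real-valued. If $Y$ misses $\Z(\M_W)$, then by compactness it misses $\Z(g_1,\dots,g_r)$ for some nonzero $g_i\in\M_W$. We may assume that $w(g_1)\leq w(g_i)$ for all $i$. Choose a nonzero $a\in A\cap\M_W$ with $ag_i/g_1\in A$ for all $i$. Since $w(a)>0>w(s)$, there are integers $m\geq1$ and $n\geq0$ with $0\leq w(a^ms^n)<w(g_1)$. Let $z=a^ms^n/g_1$. Then $z\notin W$, while $zg_i\in W\cap C=A$ for all $i$. Each member of $Y$ contains some $1/g_i$, and hence contains $z$. So $z\in A\subseteq W$, a contradiction.
\end{proof}

\begin{theorem}\label{cic}
We have $A=A(X^\infty)\cap A(\mathcal E)$. The set $\lim(X)$ contains a perfect representation of $A$ if and only if every $W\in\mathcal E$ contains a member of $X^\infty$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{needed}. For the first, we may assume that $X$ is closed. Given $t\in A(X^\infty)\setminus A$, we must find a pole of $t$ in $\mathcal E$.

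By Zorn's lemma and compactness there is a set $Y$ that is minimal among the closed representations of $A$ with $Y=\gen(Y)\subseteq\gen(X)$. By Lemma~\ref{chain} there is a set $Z=\Z(1/t,g_2,\dots,g_r)$ such that $Y\cap Z$ is a nonempty chain. Let $V$ be its least member and $C=A(Y\setminus Z)$, so that $A=V\cap C$. The set $Y\setminus Z$ is closed and is stable under passing to overrings. By minimality there is $s\in C\setminus V$.

For each nonzero $a\in A$, some $as^n$ lies outside $A$, and hence outside $V$. Thus $V[s]=F$, and the largest overring $W$ of $V$ omitting $s$ has rank one. Since $W\in Y$ and $s\notin W$, we have $W\in Z$. So $W$ is a pole of $t$. Finally, fix a nonzero $a\in A\cap\M_W$. For $y\in W\cap C$ and all $n\geq1$ we have $ay^n\in\M_W\cap C\subseteq A$, and so $y\in A$. Therefore $A=W\cap C$, and $W$ is irredundant in the representation $(Y\setminus Z)\cup\{W\}$.
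\end{proof}

When $J(X)\neq0$, the criterion no longer depends on $X$.

\begin{theorem}\label{cicJ}
Suppose $J(X)\neq0$. Let $\Sigma$ be the set of height one maximal ideals $M$ of $A$ such that $A_M$ is a valuation ring and $M$ is the radical of a principal ideal. Then
$$A=A(X^\infty)\cap\bigcap_{M\in\Sigma}A_M,$$
and the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\lim(X)$ contains a closed perfect representation of $A$.
\item $A$ has a perfect representation.
\item $\Sigma$ is empty.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t\in A(X^\infty)\setminus A$. By Lemma~\ref{basic}(2), a pole $V$ of $t$ is irredundant in a closed representation $Y\subseteq\patch(X)$. Let $M=A\cap\M_V$. The displayed formula follows once we show that $V=A_M$ and $M\in\Sigma$.

Put $C=A(Y\setminus\{V\})$, and choose $s\in C\setminus V$ and $0\neq\pi\in J(X)$. For each nonzero $b\in A$ there is $n$ such that $z_b=\pi bs^n\notin A$. Then $z_b\notin V$, while $z_b$ lies in the maximal ideal of every other member of $Y$. So $1+z_b$ is a unit of $C$, and
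$$e_b:=\frac{z_b}{1+z_b}\in bC\cap(1+\M_V)\subseteq A\setminus M.$$
If $y=a/b\in V$ with $a,b\in A$, then $e_by\in V\cap C=A$ and $e_by\equiv y\pmod{\M_V}$. Hence $V=A_M$ and $A/M=V/\M_V$, so $M$ is maximal.

Let $m$ and $b$ be nonzero elements of $M$. As $e_m/m\in C\setminus V$, complete integral closure gives $n$ with $b(e_m/m)^n\notin V$; that is, $n\,v(m)>v(b)$. Thus $V$ has rank one. The element $c=1-e_1=1/(1+z_1)$ lies in $M$ and is a unit of $C$. For $m\in M$ and large $n$ we therefore have $m^n/c\in V\cap C=A$. So $M=\sqrt{cA}$, and $M\in\Sigma$.

The formula gives (3) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) is clear. If $M=\sqrt{cA}\in\Sigma$, then $A_M$ is the only pole of $1/c$ in $\U(A)$. Hence (2) $\Rightarrow$ (3) by Theorem~\ref{main}.
\end{proof}

For a local ring that is not a valuation ring, $\Sigma$ is empty. So for rings with quotient field $F$, condition (3) is the exact replacement for those two hypotheses in \cite[Theorem 3.5]{O}.

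\end{document}
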